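\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,booktabs}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=\textup{(\roman*)}}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\one{\mathbf{1}}
\newcommand\cycle[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand\hcycle[1]{\llbracket#1\rrbracket}
\newcommand\up[1]{\lceil#1\rceil}
\newcommand\low[1]{\lfloor#1\rfloor}
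\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\newterm[1]{\textbf{#1}}
\DeclareMathOperator\HH{HH}
\DeclareMathOperator\HC{HC}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\rot{rot}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\charact{char}

\begin{document}

\title[The Tamarkin--Tsygan calculus of gentle algebras]
{A short computation of the Tamarkin--Tsygan calculus of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez determined the Hochschild
cohomology and homology of gentle algebras, with the cup and cap products, the
Gerstenhaber bracket and the Connes differential. We give a short proof of
their result, over any field and without assuming finite dimension. The two
Bardzell complexes split into elementary summands, which yields bases in all
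degrees at once. The vanishing statements for the three binary operations then
follow from a single fact: a certain integer of absolute value at most two is
divisible by the number of arrows of the quiver.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a field $\kk$. Its Hochschild cohomology
and homology are
\[
\HH^*(A)=\Ext^*_{A^e}(A,A)\qquad\text{and}\qquad\HH_*(A)=\Tor^{A^e}_*(A,A).
\]
With the cup product, the Gerstenhaber bracket, the cap product and the Connes
differential they form the Tamarkin--Tsygan calculus of $A$, a derived
invariant~\cite{AK}. The operations are defined on the bar resolution, while
the spaces are usually found from a smaller resolution. Much of the effort in a
computation goes into moving between the two.

Gentle algebras~\cite{AS} are among the few algebras whose whole calculus is
known. Ladkani~\cite{La} found the dimensions of their cohomology spaces, and
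Redondo and Rom\'an~\cite{RR} described cocycles and obtained results on
products and brackets. Sk\"oldberg~\cite{Sk1,Sk2} computed the Hochschild and
cyclic homology of quadratic monomial algebras. The complete calculus is due to
Chaparro, Schroll, Solotar and Su\'arez-\'Alvarez~\cite{CSSS}. They classify
irreducible cocycles by degree and by number of terms, examine the cup and cap
products one type of pair at a time, and obtain the bracket from an explicit
homotopy and from liftings of derivations.

The cohomology and its Gerstenhaber structure have since been determined for
graded gentle algebras by Opper~\cite{Op}, and for graded skew-gentle algebras
by Bian, Schroll, Solotar, Wang and Wen~\cite{BSSWW}, who transport the
operations along comparison morphisms. Li, Liu and Meng~\cite{LLM} classify the
transported bracket on cochains.

This article gives a simpler proof of the result of~\cite{CSSS}, based on two
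observations. First, cancelling common end arrows in a pair of parallel paths
splits the Bardzell cochain complex into the cochain complex of the quiver,
polygons, points, and acyclic segments and squares. A similar splitting holds in
homology. Second, the calculus is graded by the free abelian group on the
arrows, and the non-trivial generators have weights that satisfy at most one
linear relation. Comparing weights with cohomological degrees shows that, once
the quiver has three arrows, every product and bracket other than the evident
ones lies in a zero space. This one argument replaces the three separate case
analyses for cup products, cap products and brackets. We need no homotopy, no
lifting and no comparison morphism out of the bar resolution.

The results proved are the following.
\begin{itemize}
\item Theorem~\ref{thm:cohomology} gives a basis of the Hochschild cohomology
of a gentle algebra.
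\item Theorem~\ref{thm:homology}, Proposition~\ref{prop:B} and
Theorem~\ref{thm:cyclic} give the Hochschild homology, the Connes differential
and the cyclic homology of any quadratic monomial algebra.
\item Theorems~\ref{thm:cup} and~\ref{thm:cap} give the cup and cap products.
\item Theorem~\ref{thm:bracket} and Corollary~\ref{cor:Lie} give the bracket.
\end{itemize}
The statements are those of~\cite{CSSS}, with the corrections listed in
Remark~\ref{rem:compare}. The exceptional small quivers are treated as well.
Our only inputs are Bardzell's resolution and the general facts recalled in
Section~\ref{sect:calculus}. We do not revisit the applications to derived
invariants or the translation into curves on a surface given in~\cite{CSSS}.

Several ingredients are borrowed. Threads come from Avella-Alaminos and
Geiss~\cite{AG}, and the decomposition of homology by circuits is used
in~\cite{CRS,CSSS}. The proofs of Proposition~\ref{prop:B} and
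Theorem~\ref{thm:cyclic} are shortened forms of those in~\cite{CSSS}. The
faces of Section~\ref{sect:faces} are the objects that
\cite[Chapter~7]{CSSS} matches with boundary components of a surface, and
Lemma~\ref{lem:relation} is a combinatorial form of the familiar relation among
the boundary classes of a connected oriented surface. We have not compared
Section~\ref{sect:cohomology} in detail with the proofs of the basis theorems
in~\cite{Op,BSSWW}, and claim no priority for splitting the complex. We know of
no earlier use of Proposition~\ref{prop:key}.

\medskip
\noindent\textbf{Conventions:} Quivers are finite and connected and have at
least one arrow. We compose from right to left, so the first arrow of
$c_m\cdots c_1$ is $c_1$ and the last is $c_m$. A path $p$ has length $\abs p$
and source $s(p)$, and vertices are identified with trivial paths.

\section{Gentle algebras and the Tamarkin--Tsygan calculus}

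\subsection{Gentle algebras}

A \newterm{quadratic monomial presentation} $(Q,I)$ consists of a quiver $Q$
and an ideal $I\subseteq\kk Q$ generated by paths of length~$2$. Put
$A=\kk Q/I$. Let $\cB$ be the set of paths with no subpath of length~$2$
in~$I$, and $\Gamma$ the set of paths with every subpath of length~$2$ in~$I$.
Then $\cB$ is a basis of~$A$, and each path of length~$2$ lies in exactly one
of $\cB$ and~$\Gamma$.

\begin{definition}
The presentation is \newterm{gentle} if
\begin{enumerate}[label=(G\arabic*)]
\item at most two arrows start, and at most two end, at each vertex;
\item for each arrow $c$ and each $X\in\{\Gamma,\cB\}$, at most one arrow $b$
has $bc\in X$ and at most one arrow $a$ has $ca\in X$.
\end{enumerate}
\end{definition}

We allow $A$ to have infinite dimension. The conditions are unchanged if we
exchange $\Gamma$ with $\cB$, or left with right, and ``by symmetry'' refers to
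these exchanges.

A \newterm{cycle} is a closed path $C=c_m\cdots c_1$ with $m\geq1$. It is
\newterm{primitive} if it is not a proper power. We put
$\rot(C)=c_{m-1}\cdots c_1c_m$ and $C_i=\rot^i(C)$. The set of all $C_i$ is the
\newterm{circuit} of~$C$, and its cardinality, which divides $m$, is the
\newterm{period}. The cycle and its circuit are \newterm{complete} if
$C^2\in\Gamma$ and \newterm{cocomplete} if $C^2\in\cB$. We choose one cycle in
each primitive complete or cocomplete circuit and let $\cC$ be the set of
positive powers of the chosen cycles. It contains one representative of every
complete or cocomplete circuit.

In a gentle presentation, the condition $bc\in\Gamma$ defines a partial
injection $c\mapsto b$ on the finite set~$Q_1$. Its orbits are the
$\Gamma$-maximal paths, that is, the elements of $\Gamma$ contained in no longer
one, and the primitive complete circuits. We call these the
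\newterm{$\Gamma$-threads}. Each arrow lies on exactly one $\Gamma$-thread and
occurs there once. The \newterm{$\cB$-threads} are defined symmetrically.

\subsection{The calculus and the Bardzell complexes}\label{sect:calculus}

Let $E=\kk Q_0$ and $\bar A=A/E$, and take tensor products over~$E$. As $E$ is
separable, the normalized complexes $\Hom_{E^e}(\bar A^{\otimes*},A)$ and
$A\otimes_{E^e}\bar A^{\otimes*}$ compute $\HH^*(A)$ and $\HH_*(A)$, and the
operations of the calculus are given on them by the usual formulas. The second
complex, with its Connes operator, also computes cyclic homology. See~\cite{GS}
and \cite[\S\S1.2, 2.1]{Lo}. The cup product is graded commutative, the bracket
is a graded derivation of it in each variable~\cite{Ge}, and the cap product
makes $\HH_*(A)$ a right $\HH^*(A)$-module. It is therefore enough to compute
brackets and cap products with algebra generators.

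Identify $c_m\cdots c_1\in\Gamma$ with $c_m\otimes\cdots\otimes c_1$. This makes
$A\otimes\kk\Gamma\otimes A$ a subcomplex of the normalized bar resolution, and
Bardzell's theorem says that this subcomplex is itself a projective bimodule
resolution of~$A$ \cite{Ba,Sk3}. Hence restriction of cochains and inclusion of
chains are quasi-isomorphisms
\[
\Hom_{E^e}(\bar A^{\otimes*},A)\to K^*\coloneqq\Hom_{E^e}(\kk\Gamma,A),
\qquad
K_*\coloneqq A\otimes_{E^e}\kk\Gamma\to A\otimes_{E^e}\bar A^{\otimes*}.
\]
A basis of $K^*$ is given by the \newterm{pairs} $(\gamma,\alpha)$ with
$\gamma\in\Gamma$ and $\alpha\in\cB$ parallel. Such a pair sends $\gamma$ to
$\alpha$ and the rest of $\Gamma$ to zero. A basis of $K_*$ is given by the
tensors $\alpha\otimes\gamma$ with $\alpha\in\cB$, $\gamma\in\Gamma$ and
$\alpha\gamma$ a closed path. In both cases the degree is $\abs\gamma$, and a
symbol that fails these conditions stands for zero. The usual formulas restrict
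to
\begin{gather}
d(\gamma,\alpha)=L(\gamma,\alpha)-(-1)^{\abs\gamma}R(\gamma,\alpha),
\notag\\
L(\gamma,\alpha)=\sum_{b\in Q_1}(b\gamma,b\alpha),\qquad
R(\gamma,\alpha)=\sum_{a\in Q_1}(\gamma a,\alpha a),\notag\\
\partial(\alpha\otimes c_m\cdots c_1)
 =\alpha c_m\otimes c_{m-1}\cdots c_1+(-1)^mc_1\alpha\otimes c_m\cdots c_2,
\label{eq:boundary}\\
(\gamma,\alpha)\smile(\delta,\beta)=(\gamma\delta,\alpha\beta),
\label{eq:cup}\\
(\alpha\otimes\gamma)\frown(\delta,\beta)=
\begin{cases}
(-1)^{(\abs\gamma+\abs\delta)\abs\delta}\,\alpha\beta\otimes\zeta
  &\text{if }\gamma=\delta\zeta,\\
0&\text{otherwise.}
\end{cases}\label{eq:cap}
\end{gather}
The sign convention in~\eqref{eq:cap} is that of~\cite{CSSS}.

The \newterm{weight} $\wt(p)\in\ZZ Q_1$ of a path is the sum of its arrows, and
$\wt_c$ denotes the coefficient of the arrow~$c$. This grades $A$, and we have
\[
\wt(\gamma,\alpha)=\wt(\alpha)-\wt(\gamma),\qquad
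\wt(\alpha\otimes\gamma)=\wt(\alpha)+\wt(\gamma).
\]
A homogeneous cohomology class is represented by a bar cocycle of the same
weight: take the component of that weight of any representative. The operations
are built from multiplication and substitution, so \emph{cup products, cap
products and brackets add weights}.

The following complex, a \newterm{polygon}, occurs in both cohomology and
homology.

\begin{lemma}\label{lem:polygon}
Let $\epsilon,\sigma\in\{\pm1\}$, and let $f$ be the map between vector spaces
with bases $(x_i)_{i\in\ZZ/r}$ and $(y_i)_{i\in\ZZ/r}$ given by
$f(x_i)=y_i-\epsilon y_{i+\sigma}$. If $\epsilon^r\neq1$ in~$\kk$, then $f$ is
bijective. Otherwise its kernel has basis $\sum_i\epsilon^ix_i$, its cokernel
has basis $y_0$, and $y_i=\epsilon^iy_0$ in the cokernel.
\end{lemma}

\begin{proof}
The element $\sum t_ix_i$ is in the kernel exactly when
$t_{i+\sigma}=\epsilon t_i$ for all~$i$. The relations in the cokernel are
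$y_{i+\sigma}=\epsilon y_i$.
\end{proof}

\section{Hochschild cohomology}\label{sect:cohomology}

Let $(Q,I)$ be gentle. The two components of a pair have no common subpath of
length~$2$, so $L^2=R^2=0$. If a pair $x$ has a non-trivial component, then by
(G2) each of $Lx$ and $Rx$ is a single pair or zero.

For a complete or cocomplete cycle $C$ with first arrow~$b$, put
\begin{align*}
\pi(C)&=(C,s(C)),&\pi'(C)&=(bC,b)&&\text{if $C$ is complete,}\\
\pi(C)&=(s(C),C),&\pi'(C)&=(b,bC)&&\text{if $C$ is cocomplete.}
\end{align*}
Then
\begin{equation}\label{eq:periodic}
L\pi(C_i)=\pi'(C_i),\qquad R\pi(C_i)=\pi'(C_{i+1}),
\end{equation}
and consequently $L\pi'(C)=R\pi'(C)=0$. We call the pairs $\pi(C)$ and $\pi'(C)$
\newterm{periodic}, the pairs with equal components \newterm{diagonal}, and all
other pairs \newterm{ordinary}.

Adding or deleting a common end arrow preserves the diagonal pairs. By
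\eqref{eq:periodic} it preserves the periodic pairs, and so it preserves the
ordinary ones too. Thus $K^*$ is the direct sum of three subcomplexes.

A pair is \newterm{reduced} if its components have neither a common first arrow
nor a common last arrow. A reduced pair $x$ is \newterm{isolated} if $Lx=Rx=0$.
Isolated pairs are ordinary, since neither $\pi(C)$ nor a pair $(e,e)$ with $e$
a vertex is killed by both $L$ and~$R$.

\begin{lemma}\label{lem:isolated}
Let $x=(\gamma,\alpha)$ be reduced. If $\abs\gamma\geq1$, then $x$ is isolated
if and only if $\gamma$ is $\Gamma$-maximal. If $\abs\alpha\geq1$, then $x$ is
isolated if and only if $\alpha$ is $\cB$-maximal.
\end{lemma}

\begin{proof}
Suppose $\abs\gamma\geq1$ and $b\gamma\in\Gamma$ for an arrow~$b$. Either
$\alpha$ is trivial or its last arrow differs from that of~$\gamma$, so
$b\alpha\in\cB$ by (G2). Hence $Lx\neq0$ exactly when $\gamma$ extends to the
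left in~$\Gamma$. The rest follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:ordinary}
The isolated pairs form a basis of the cohomology of the subcomplex spanned by
the ordinary pairs.
\end{lemma}

\begin{proof}
If one component of a pair is an arrow $b$ and the other begins and ends
with~$b$, then the pair is $(b,b)$ or some $\pi'(C)$. So in an ordinary pair $y$
a common first arrow and a common last arrow occupy different positions in each
component. Deleting those that exist, we get
\[
y=(u\gamma v,u\alpha v),\qquad\abs u,\abs v\leq1.
\]
The pair $(\gamma,\alpha)$ is reduced, because the components of $y$ share no
subpath of length~$2$.

There is only one such expression with $(\gamma,\alpha)$ reduced. Indeed, if $u$
were trivial although the components of $y$ have the same last arrow, then
$\gamma$ or $\alpha$ would be trivial and that arrow would be~$v$. This is the
situation just excluded. So $y$ determines $u$, and by symmetry also~$v$.

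The subcomplex is therefore a direct sum of blocks, one for each reduced
ordinary pair $x=(\gamma,\alpha)$, with basis the non-zero elements among $x$,
$Lx$, $Rx$ and $LRx$. If $x$ is isolated, the block is $\kk x$. If exactly one
of $Lx$ and $Rx$ is non-zero, the block is an isomorphism $\kk\to\kk$.

Suppose that $Lx=(b\gamma,b\alpha)$ and $Rx=(\gamma a,\alpha a)$ are both
non-zero. We claim that $(b\gamma a,b\alpha a)$ is a pair. This is clear if
$\gamma$ and $\alpha$ are non-trivial. By symmetry we may otherwise suppose that
$\alpha$ is trivial, and must show $ba\in\cB$. If $ba\in\Gamma$, then
$\gamma a\in\Gamma$ and (G2) force $b$ to be the first arrow of~$\gamma$. As
$b\gamma\in\Gamma$, the cycle $\gamma$ is then complete, although $x$ is
ordinary. This proves the claim. The block is thus a complex
$\kk\to\kk^2\to\kk$ with both maps non-zero, and it is acyclic.
\end{proof}

For $C\in\cC$ of period $r$, put $\cycle C=\sum_{i=0}^{r-1}\pi(C_i)$. Fix a
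spanning tree $T\subseteq Q_1$.

\begin{theorem}\label{thm:cohomology}
Let $(Q,I)$ be a gentle presentation. The classes of the following cocycles form
a basis of $\HH^*(A)$:
\begin{thmlist}
\item the unit $\one=\sum_{e\in Q_0}(e,e)$, and the pairs $D_c=(c,c)$ with
$c\in Q_1\setminus T$;
\item the pairs $(s(\alpha),\alpha)$ with $\alpha$ a $\cB$-maximal cycle, and the
reduced pairs $(\gamma,\alpha)$ with $\gamma$ a $\Gamma$-maximal path;
\item $\cycle C$ and $\pi'(C)$, for each cocomplete $C\in\cC$;
\item $\cycle C$ and $\pi'(C)$, for each complete $C\in\cC$ such that $\abs C$
is even or $\charact\kk=2$.
\end{thmlist}
\end{theorem}

\begin{proof}
The diagonal pairs span the cellular cochain complex of the connected graph
underlying~$Q$, which gives~(i). The ordinary pairs give~(ii), by
Lemmas~\ref{lem:isolated} and~\ref{lem:ordinary}. By~\eqref{eq:periodic} the
periodic pairs span one polygon for each $C\in\cC$, with $\epsilon=1$ if $C$ is
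cocomplete and $\epsilon=(-1)^{\abs C}$ if $C$ is complete. The period $r$
divides $\abs C$, so $\epsilon^r=\epsilon$, and Lemma~\ref{lem:polygon} gives
(iii) and~(iv).
\end{proof}

\section{Hochschild homology of quadratic monomial algebras}

In this section $(Q,I)$ is any quadratic monomial presentation.
By~\eqref{eq:boundary}, the complex $K_*$ splits according to the circuit of
$\alpha\gamma$, with one further summand $\kk(e\otimes e)$ for each vertex~$e$.

\begin{lemma}\label{lem:mixed}
The summand of a circuit that is neither complete nor cocomplete is acyclic.
\end{lemma}

\begin{proof}
Draw the circuit on a circle. Colour the junction of two consecutive arrows red
if their product is in $I$, and blue otherwise. Both colours occur. A basis
element $\alpha\otimes\gamma$ divides the circle into an arc $\alpha$ with blue
interior junctions and an arc $\gamma$ with red ones. So if the summand is not
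zero, the red junctions are consecutive. The circuit then contains a unique
cycle of the form $\beta b\delta a$, with $a$ and $b$ arrows, $a\beta b\in\cB$
and $b\delta a\in\Gamma$.

An arrow with two red ends cannot lie in~$\alpha$: it would be all of $\alpha$,
and every junction would be red. Likewise an arrow with two blue ends cannot lie
in~$\gamma$. Only the positions of $a$ and $b$ remain to be chosen, so the basis
of the summand is
\[
\beta\otimes b\delta a;\qquad
\beta b\otimes\delta a,\quad a\beta\otimes b\delta;\qquad
a\beta b\otimes\delta.
\]
By~\eqref{eq:boundary} this is a complex $\kk\to\kk^2\to\kk$ with both maps
non-zero.
\end{proof}

For a complete or cocomplete cycle $C=c_m\cdots c_1$ of period~$r$, define
\[
\begin{array}{lccc}
\toprule
&\up C&\low C&\epsilon_C\\
\midrule
C\text{ complete}&s(C)\otimes C&c_m\otimes c_{m-1}\cdots c_1&(-1)^{m+1}\\
C\text{ cocomplete}&c_m\cdots c_2\otimes c_1&C\otimes s(C)&1\\
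\bottomrule
\end{array}
\]
and put $\hcycle C=\sum_{i=0}^{r-1}\epsilon_C^i\up{C_i}$.

\begin{theorem}\label{thm:homology}
Let $(Q,I)$ be a quadratic monomial presentation. The classes of the following
cycles form a basis of $\HH_*(A)$:
\begin{thmlist}
\item $e\otimes e$, in degree~$0$, for each vertex~$e$;
\item $\low C$ and $\hcycle C$, in degrees $0$ and~$1$, for each cocomplete
$C\in\cC$;
\item $\low C$ and $\hcycle C$, in degrees $m-1$ and~$m$, for each complete
$C\in\cC$ of length $m$ and period $r$ with $(-1)^{(m+1)r}=1$ in~$\kk$.
\end{thmlist}
Moreover, $\low{C_i}=\epsilon_C^i\low C$ in homology.
\end{theorem}

\begin{proof}
In the summand of a complete circuit every basis element $\alpha\otimes\gamma$
has $\abs\alpha\leq1$, and in that of a cocomplete circuit it has
$\abs\gamma\leq1$. In both cases the basis consists of the $\up{C_i}$ and the
$\low{C_i}$, and $\partial\up{C_i}=\low{C_i}-\epsilon_C\low{C_{i-1}}$. Now apply
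Lemmas~\ref{lem:polygon} and~\ref{lem:mixed}.
\end{proof}

\subsection{The Connes boundary map and cyclic homology}

On the normalized complex the Connes operator is
\[
B(a_0\otimes\cdots\otimes a_n)=\sum_{i=0}^n(-1)^{ni}\,
1\otimes a_i\otimes\cdots\otimes a_n\otimes a_0\otimes\cdots\otimes a_{i-1}.
\]

\begin{proposition}\label{prop:B}
On the basis of Theorem~\ref{thm:homology} we have $B(e\otimes e)=0$,
$B\hcycle C=0$ and $B\low C=\frac mr\hcycle C$, where $m$ and $r$ are the length
and the period of~$C$.
\end{proposition}

\begin{proof}
The normalized complex also splits by vertices and circuits, compatibly with $B$
and with the inclusion of~$K_*$. The first two equalities hold because the
relevant summand has no homology one degree higher.

If $C$ is complete, the formula for $B$ reads
$B\low C=\sum_{i=0}^{m-1}\epsilon_C^i\up{C_i}=\frac mr\hcycle C$. If $C$ is
cocomplete, it reads $B\low C=1\otimes C$. The boundary of $x\otimes y\otimes z$
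shows that $x\otimes yz$ is homologous to $xy\otimes z+zx\otimes y$. By
induction $1\otimes C$ is homologous to
$\sum_{i=0}^{m-1}\up{C_i}=\frac mr\hcycle C$.
\end{proof}

Let $\mathrm H^*_{\mathrm{dR}}(A)$ be the cohomology of $(\HH_*(A),B)$. By the
proposition, it has a basis consisting of the $e\otimes e$ and of those basis
classes $\low C$ and $\hcycle C$ for which the integer $m/r$ vanishes in~$\kk$.
Adding the remaining basis classes $\low C$ gives a basis of $\coker B$.

\begin{theorem}\label{thm:cyclic}
The Connes spectral sequence, with $E^1_{p,q}=\HH_{q-p}(A)$ for $p\geq0$ and
$d^1=B$, degenerates at its second page. Hence
\[
\HC_m(A)\cong\coker\bigl(B\colon\HH_{m-1}(A)\to\HH_m(A)\bigr)
\oplus\bigoplus_{i\geq1}\mathrm H^{m-2i}_{\mathrm{dR}}(A).
\]
\end{theorem}

\begin{proof}
The spectral sequence splits by vertices and circuits, and each summand has
Hochschild homology in at most two consecutive degrees. For $j\geq2$ the
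differential $d^j$ raises the Hochschild degree by $2j-1\geq3$, so it is zero.
\end{proof}

\section{The cup and cap products}

From now on $(Q,I)$ is gentle, and $N=\abs{Q_1}$.

\subsection{Faces and their weights}\label{sect:faces}

A \newterm{face} is either an isolated pair, or a pair $\pi(C)$ with $C\in\cC$
primitive. Faces of the second kind are called \newterm{cyclic}. Every face is a
reduced pair $F=(\gamma_F,\alpha_F)$ containing at least one arrow. By
Lemma~\ref{lem:isolated}, the path $\gamma_F$ is trivial or traverses a whole
$\Gamma$-thread once, and the same holds for $\alpha_F$ and $\cB$-threads.

Let $\cF$ be the set of faces and $\Sigma=\sum_{F\in\cF}F\in\ZZ\cF$. We extend
the weight and the function $\ell(F)=\abs{\gamma_F}$ linearly to $\ZZ\cF$.

\begin{lemma}\label{lem:relation}
If $\lambda\in\ZZ\cF$ has weight zero, there is an integer $n$ with
$\lambda=n\Sigma$ and $\ell(\lambda)=nN$. If $n\neq0$, then every arrow lies in
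some $\gamma_F$ and in some $\alpha_G$.
\end{lemma}

\begin{proof}
We first check that a $\Gamma$-thread is the first component of at most one
face. For circuits this is clear. Let $(\gamma,\alpha)$ and $(\gamma,\alpha')$
be isolated, with $\gamma=c_m\cdots c_1$ non-trivial. If $\alpha$ and $\alpha'$
are non-trivial, they have the same first arrow by (G1), and are equal because
they are $\cB$-maximal. If $\alpha$ were trivial and $\alpha'$ had a first arrow
$a\neq c_1$, then $\gamma$ would be a cycle and one of $ac_m$ and $c_1c_m$ would
lie in $\Gamma$ by (G2). This contradicts the maximality of~$\gamma$. By
symmetry, a $\cB$-thread is the second component of at most one face.

For an arrow $a$, let $n(a)$ be the coefficient in $\lambda$ of the face $F$
with $a$ in $\gamma_F$, or zero if there is no such face. The equation
$\wt_a(\lambda)=0$ says that using $\alpha_F$ in place of $\gamma_F$ gives the
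same number. The function $n$ is thus constant on threads of both kinds, so
$n(a)=n(b)$ whenever $ba$ is a path. It therefore takes a single value on the
arrows at any vertex that is neither a source nor a sink.

Suppose that distinct arrows $a$ and $b$ start at a source, and that
$n(a)\neq0$. The path $\gamma_F$ containing $a$ begins with $a$ and is not a
cycle. Then $\alpha_F$ is non-trivial and begins with~$b$, so $n(b)=n(a)$. Sinks
are symmetric. As $Q$ is connected, $n$ is constant, and $\lambda=n\Sigma$. If
$n\neq0$, then the $\gamma_F$ partition $Q_1$, and so do the~$\alpha_F$. In all
cases $\ell(\lambda)=nN$.
\end{proof}

Place $\HH_m(A)$ in degree $-m$. We give each basis class $x$ of
Theorems~\ref{thm:cohomology} and~\ref{thm:homology} a \newterm{label}
$\lambda(x)\in\ZZ\cF$ and an \newterm{excess} $\eta(x)\in\{-1,0,1\}$. In the
last three rows below, $C\in\cC$ is primitive, $F=\pi(C)$ and $k\geq1$.
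\[
\begin{array}{lcc}
\toprule
x&\lambda(x)&\eta(x)\\
\midrule
\one\text{ and }e\otimes e&0&0\\
D_c&0&1\\
\text{an isolated pair }F&F&0\\
\cycle{C^k},\ \pi'(C^k)&kF&0,\ 1\\
\low{C^k},\ \hcycle{C^k}\quad(C\text{ cocomplete})&kF&0,\ -1\\
\low{C^k},\ \hcycle{C^k}\quad(C\text{ complete})&-kF&1,\ 0\\
\bottomrule
\end{array}
\]
In every row, $x$ has weight $\wt(\lambda(x))$ and degree
$\ell(\lambda(x))+\eta(x)$.

\begin{proposition}\label{prop:key}
Let $x$, $y$ and $z$ be basis classes such that $z$ has a non-zero coefficient
in $x\smile y$, in $x\frown y$ or in $[x,y]$. Put $\nu=0$ in the first two cases
and $\nu=1$ in the third. Then there is an integer $n$ with
\[
\lambda(x)+\lambda(y)-\lambda(z)=n\Sigma,\qquad
nN=\eta(z)-\eta(x)-\eta(y)+\nu.
\]
\end{proposition}

\begin{proof}
Weights add, so Lemma~\ref{lem:relation} applies to
$\lambda(x)+\lambda(y)-\lambda(z)$. The second equality is then
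$\deg z=\deg x+\deg y-\nu$.
\end{proof}

\subsection{A presentation for the cohomology algebra}

We attach a class $u_F$ to each face. If $F$ is isolated, then $u_F=F$. If
$F=\pi(C)$, then $u_F=\cycle{C^w}$, where $w=2$ if $C$ is complete of odd length
and $\charact\kk\neq2$, and $w=1$ otherwise. Thus $u_F$ has excess~$0$, and its
label is $F$ or~$2F$.

The quiver with one vertex and one arrow, which we call \newterm{the loop}, is
treated in Remark~\ref{rem:exceptions}. The only other quiver with $N=1$ has no
faces and $\HH^*(A)=\kk$, so the three theorems below are trivial for it. In
their proofs we assume $N\geq2$.

\begin{theorem}\label{thm:cup}
If $Q$ is not the loop, then $\HH^*(A)$ is the graded commutative algebra
generated by the $D_c$ with $c\in Q_1\setminus T$ and the $u_F$ with $F\in\cF$,
subject to the following relations:
\begin{thmlist}
\item $D_cD_d=0$ for all $c$ and $d$;
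\item $u_Fu_G=0$, unless $F=G$ is cyclic;
\item $D_cu_F=0$, unless $F$ is cyclic and contains~$c$;
\item $D_cu_F=D_du_F$, if $F$ is cyclic and contains $c$ and~$d$.
\end{thmlist}
\end{theorem}

\begin{proof}
Relation (i) is immediate from~\eqref{eq:cup}. Let $F=\pi(C)$ be cyclic. By
\eqref{eq:cup} and (G2), $\cycle{C^k}\smile\cycle{C^l}=\cycle{C^{k+l}}$.
Similarly, $D_c\smile\cycle{C^k}$ equals $\pi'(C_i^k)$ if $c$ is the first arrow
of $C_i$, and is zero if $c$ is not in~$C$. By Lemma~\ref{lem:polygon},
\begin{equation}\label{eq:monomials}
u_F^k=\cycle{C^{wk}},\qquad D_cu_F^k=\pi'(C^{wk})
\qquad(k\geq1,\ c\text{ in }C)
\end{equation}
in cohomology. This proves (iv), and (iii) for cyclic faces.

If a basis class $z$ occurs in $u_Fu_G$ or in $D_cu_F$, then
Proposition~\ref{prop:key} gives $\abs{nN}\leq1$, so $n=0$. In the first case
$\lambda(z)=\lambda(u_F)+\lambda(u_G)$, which by the table requires $F=G$ to be
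cyclic. In the second case $z$ has label $\lambda(u_F)$ and excess~$1$, so $F$
is cyclic. Hence all the relations hold.

Choose in each cyclic face an arrow $c_F\notin T$, as we may since $T$ is a
tree. The algebra presented is spanned by $\one$, the $D_c$, the $u_F$ with $F$
isolated, and the $u_F^k$ and $D_{c_F}u_F^k$ with $F$ cyclic and $k\geq1$.
By~\eqref{eq:monomials}, these elements map bijectively onto the basis of
Theorem~\ref{thm:cohomology}.
\end{proof}

\subsection{The cap product}

\begin{theorem}\label{thm:cap}
Suppose that $Q$ is not the loop. The cap product of a basis class of $\HH_*(A)$
with a generator $D_c$ or $u_F$ is zero unless it appears below. Here $C\in\cC$
is primitive, $F=\pi(C)$, $u_F=\cycle{C^w}$, and each formula applies when its
left factor is a basis class.
\begin{thmlist}
\item If $c$ lies in $C$, then
$\hcycle{C^k}\frown D_c=\epsilon_{C^k}\low{C^k}$.
\item If $C$ is cocomplete, then
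\[
\hcycle{C^k}\frown u_F=\hcycle{C^{k+1}},\quad
\low{C^k}\frown u_F=\low{C^{k+1}},\quad
(e\otimes e)\frown u_F=m_e\low C,
\]
where $m_e$ is the number of arrows of $C$ with source~$e$.
\item If $C$ is complete, then
\begin{gather*}
\hcycle{C^k}\frown u_F=\hcycle{C^{k-w}},\quad
\low{C^k}\frown u_F=\low{C^{k-w}}\qquad(k>w),\\
\hcycle{C^w}\frown u_F=\sum_{i=0}^{\abs C-1}(-1)^i\,s(C_i)\otimes s(C_i).
\end{gather*}
\item Suppose $Q$ has one vertex and two loops, named $a$ and $b$ in either
order. If $I=(ab,ba)$, then $\hcycle a\frown\cycle b=\low{ba}$. If
$I=(a^2,b^2)$ and $\charact\kk=2$, then $\hcycle{ab}\frown\cycle a=\low b$.
\end{thmlist}
\end{theorem}

\begin{proof}
By~\eqref{eq:cap}, $D_c$ kills $e\otimes e$ and $\low{C^k}$. It sends
$\up{C_i^k}$ to $\epsilon_{C^k}\low{C_i^k}$ if $c$ is the last arrow of the
second tensor factor, and to zero otherwise. The first case occurs for exactly
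one $i$ if $c$ lies in $C$, and for none if it does not. Together with the last
claim of Theorem~\ref{thm:homology}, this settles all products with~$D_c$.

By (G2), at most one term of $u_F$ acts non-trivially on $\up{C_i^k}$ or on
$\low{C^k}$. By~\eqref{eq:cap}, it raises $k$ by one if $C$ is cocomplete, and
lowers $k$ by $w$ if $C$ is complete and $k>w$. No sign appears, because
$(-1)^{\deg u_F}=1$ in~$\kk$. For complete $C$ we also have
$\up{C_i^w}\frown u_F=s(C_i)\otimes s(C_i)$, while the remaining products with
$k\leq w$, and those with vertices, have negative homological degree. For
cocomplete $C$, the product $(e\otimes e)\frown u_F$ is the sum of the
$\low{C_i}$ with $s(C_i)=e$. This gives (ii) and~(iii).

Now let $G$ be any face, $v$ any basis class, and suppose that $z$ occurs in
$v\frown u_G$. Proposition~\ref{prop:key} gives $nN=\eta(z)-\eta(v)$. If $n=0$,
then $\lambda(z)=\lambda(v)+\lambda(u_G)$. Labels in homology are multiples of
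a single cyclic face, so $G$ is cyclic and $\lambda(v)\in\ZZ G$. These are the
products just computed.

If $n\neq0$, then $N=2$ and $\{\eta(v),\eta(z)\}=\{-1,1\}$. So there is both a
complete and a cocomplete circuit, and with two arrows this forces $Q$ to have
one vertex. By (G2), $I$ is $(ab,ba)$ or $(a^2,b^2)$. In both cases there are
three faces, those of the circuits of $a$, $b$ and~$ab$. All three occur in
$\lambda(v)+\lambda(u_G)-\lambda(z)$, so $v$, $u_G$ and $z$ belong to different
faces and $n$ is positive. Thus $n=1$, $\lambda(u_G)=G$, and $v=\hcycle C$ with
$C$ primitive and cocomplete. This leaves the products in~(iv), whose values are
read from~\eqref{eq:cap}.
\end{proof}

\section{The Gerstenhaber bracket}

\subsection{Computation of the bracket}

\begin{theorem}\label{thm:bracket}
Let $(Q,I)$ be a gentle presentation.
\begin{thmlist}
\item For every arrow $c$ and every homogeneous class $v$, we have
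$[D_c,v]=\wt_c(v)\,v$.
\item If $Q$ is neither the loop nor the Kronecker quiver, then $[u_F,u_G]=0$
for all faces $F$ and~$G$.
\end{thmlist}
\end{theorem}

\begin{proof}
(i) This part needs no assumption on~$N$. The class $D_c$ is represented by the
derivation $D$ with $D(p)=\wt_c(p)\,p$ on paths. For a homogeneous bar
cochain~$f$, the definition of the bracket gives
\[
[D,f]=D\circ f-\sum f\circ(1\otimes\cdots\otimes D\otimes\cdots\otimes1)
=\wt_c(f)\,f.
\]

(ii) If a basis class $z$ occurs in $[u_F,u_G]$, then
Proposition~\ref{prop:key} gives
\[
nN=\eta(z)+1\in\{1,2\}.
\]
This is impossible for $N\geq3$.

Suppose $N=2$, so that $n=1$. Then
$\Sigma+\lambda(z)=\lambda(u_F)+\lambda(u_G)$ shows that $F$ and $G$ are the
only faces, which excludes the quiver with two loops. By
Lemma~\ref{lem:relation} every arrow lies in a face. This excludes vertices of
valency one, since the arrow at such a vertex lies in no reduced pair. As $Q$ is
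not the Kronecker quiver, it is an oriented cycle with two arrows $a$ and~$b$.

On this quiver every reduced pair has a trivial component, so
Lemma~\ref{lem:relation} requires a cycle in $\Gamma$ and a cycle in~$\cB$. We
may therefore take $I=(ab)$, and the two faces are $(ab,s(b))$ and $(s(a),ba)$.
Let $f$ be a homogeneous bar cocycle representing the first. Then
$f(a,b)=t\,s(b)$ and $f(b,a)=t'\,s(a)$ for some $t,t'\in\kk$. The cocycle
identities at $(b,a,b)$ and $(a,b,a)$ give
\[
f(ba,b)=(t-t')\,b,\qquad f(a,ba)=(t-t')\,a.
\]
Hence $[f,ba]=f(ba,-)-f(-,ba)$ restricts to $(t-t')(D_b-D_a)$. This is the
coboundary of $(t-t')(s(b),s(b))$, so the bracket vanishes here too.
\end{proof}

\begin{remark}\label{rem:exceptions}
For the Kronecker quiver, $\HH^*(A)=\kk\one\oplus\HH^1(A)$. The derivations
vanishing on $E$ are the linear endomorphisms of $\kk Q_1$, and the inner ones
among them are the scalars. So $\HH^1(A)=\mathfrak{gl}_2(\kk)/\kk$, with the
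commutator bracket.

For the loop, with vertex $e$ and arrow $a$, put $x=(e,a)$ and $y=(a,e)$. Then
Theorem~\ref{thm:cohomology} and~\eqref{eq:cup} give three cases.
\begin{itemize}
\item If $I=0$, then $\HH^*(A)=\kk[x,y]/(y^2)$.
\item If $I=(a^2)$ and $\charact\kk=2$, then $\HH^*(A)=\kk[x,y]/(x^2)$.
\item If $I=(a^2)$ and $\charact\kk\neq2$, the generators are $x$, $D_a$ and
$u=\cycle{a^2}$. The presentation of Theorem~\ref{thm:cup} holds, because
$x^2=xD_a=D_a^2=0$ and $xu=\pi'(a)$ is a coboundary.
\end{itemize}
In the first two cases $y$ is the derivation $d/da$, so $[y,x]=\one$ and
$[y,y]=0$. In the third, $[x,u]=[u,u]=0$, as there is no class of weight $-a$ in
degree~$1$ or of weight $-4a$ in degree~$3$.

The cap products with $D_a$ and with the generator of the cyclic face are as in
Theorem~\ref{thm:cap}(i)--(iii), by the same computation. By~\eqref{eq:cap}, the
isolated pair acts by $\hcycle{a^k}\frown y=a^{k-1}\otimes e$ if $I=0$, and by
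$(e\otimes a^k)\frown x=a\otimes a^k$ for $k\geq0$ if $I=(a^2)$. It kills the
other basis classes.
\end{remark}

\subsection{The shifted cohomology as a graded Lie algebra}

Let $\mathfrak t$ be the span of the $D_c$, and let $\mathfrak h_F$ be the span
of the basis classes of $\HH^*(A)$ whose label is a positive multiple of~$F$.

\begin{corollary}\label{cor:Lie}
If $Q$ is neither the loop nor the Kronecker quiver, then
\[
\HH^*(A)[1]=\kk\one\times
\Bigl(\mathfrak t\ltimes\prod_{F\in\cF}\mathfrak h_F\Bigr)
\]
as a graded Lie algebra, where $\mathfrak t$ is abelian and acts by weights. If
$F$ is isolated, then $\mathfrak h_F$ is abelian of dimension one. If $F$ is
cyclic and contains the arrow~$c$, put $u=u_F$, $D=D_c$ and $\omega=\wt_c(u)$.
Then $\mathfrak h_F$ has basis $u^k$, $Du^k$ with $k\geq1$, and
\[
[u^k,u^l]=0,\qquad[Du^k,u^l]=l\omega\,u^{k+l},\qquad
[Du^k,Du^l]=(l-k)\omega\,Du^{k+l}.
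\]
\end{corollary}

\begin{proof}
Expand with the Leibniz rule and use Theorem~\ref{thm:bracket}. This gives the
formulas. For $F\neq G$, every term in a bracket between $\mathfrak h_F$ and
$\mathfrak h_G$ is a multiple of $u_Fu_G=0$.
\end{proof}

Formulas of this type for graded gentle algebras appear in~\cite{Op}.

\begin{remark}\label{rem:compare}
Our statements differ from those of~\cite{CSSS} at the following points.
\begin{itemize}
\item The indices in Theorem~\ref{thm:cyclic} are the ones dictated by the
second page computed in \cite[\S4.3]{CSSS}. They are shifted in the formula
displayed there.
\item The presentation in \cite[\S5.2]{CSSS} has to exclude $A=\kk[a]$, where
$xy=D_a\neq0$.
\item The coefficient $m_e$ in Theorem~\ref{thm:cap} is given as $1$ in
\cite[\S5.3]{CSSS}. It is $2$ when the cycle passes twice through~$e$.
\item The eigenvalues of $D_c$ on $\HH^1(A)$ are not restricted to $0$ and~$1$,
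as stated in \cite[\S6.1]{CSSS}. If $C$ is primitive, cocomplete and
contains~$c$, then $\pi'(C^k)$ has eigenvalue~$k$.
\item Corollary~\ref{cor:Lie} takes the place of the direct product in
\cite[\S6.2]{CSSS}, which has one factor for each cycle of the underlying graph.
For the oriented $2$-cycle with one relation, that product has dimension at most
two, while $\HH^*(A)$ has dimension four.
\end{itemize}
\end{remark}

\end{document}
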